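\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\cu{\underline{C}}
\newcommand\au{\underline{A}}
\newcommand\hrt{{\underline{Ht}}}
\newcommand\z{{\mathbb{Z}}}
\DeclareMathOperator{\env}{Env}
\DeclareMathOperator{\imm}{Im}
\DeclareMathOperator{\gr}{Gr}

\begin{document}

\title{Transversal weight and $t$-structures: a short proof of the
equivalence of their nine definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem that nine descriptions of
{\it transversal} weight and $t$-structures are equivalent. All the
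distinguished triangles whose existence is needed come from reordering
the factors of an iterated extension. The exactness of the weight
filtration, the semi-simplicity of its factors, and the absence of
morphisms between distinct weights all come from one observation: bounds
on weights pass to subobjects and quotients in the heart. Only the
basic properties of triangulated categories and $t$-structures are
assumed. Two examples show how the conditions of the theorem have to be
read.
\end{abstract}

\tableofcontents

\section*{Introduction}

In this paper we give a new proof of the main result of \cite{bon}
(Theorem 1.2.1 there). That theorem describes the triangulated
categories in which a $t$-structure $t$ and a weight structure $w$
interact as they do for mixed Hodge modules and, conjecturally, for
Voevodsky's motives. Weight structures are due to Bondarko \cite{bws}
and Pauksztello \cite{pau}. The theorem lets one pass between three kinds
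of data: semi-simple categories $\au_i$ of pure objects that generate the
category; a weight filtration on the heart $\hrt$ of $t$; and weight
decompositions that do not leave $\hrt$. It is recalled and applied in
\S5.4 of \cite{hl}; see \cite{ech} for the relation to slope filtrations.

The only earlier proof of the whole equivalence that we know of is the
original one. It builds $t$-decompositions by an induction with
$3\times 3$ diagrams. It obtains $w$ from an existence theorem of
\cite{bws}, and identifies the heart of $w$ by a computation with
idempotents. A second $3\times3$ diagram gives the exactness of the weight
filtration. Finally, to get back to the $\au_i$, it shows that certain
adjoint functors are $t$-exact, restricts $t$ to the triangulated
category generated by each $\au_i$, and appeals to the theory of weight
filtrations in \cite{bvk}.

We replace these steps by three short arguments.

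First, adjacent factors of an iterated extension can often be exchanged.
Sorting factors from $\au_i[n]$ according to $n$, to $i+n$, or to $i$
gives, respectively, $t$-decompositions, weight decompositions, and
decompositions that are unique.

Second, an object of $\hrt$ is built from factors with $n\ge0$, and also
from factors with $n\le 0$. We sort both presentations according to $i$.
The two results agree by uniqueness, and so they give a weight
decomposition inside $\hrt$.

Third, if such decompositions exist, then rotating one triangle shows
that the objects of $\hrt$ of weights $\le i$ form a Serre subcategory,
as do those of weights $\ge i+1$. Exactness, semi-simplicity, and
orthogonality follow in a few lines each. In \cite{bon} this closure
property is deduced from exactness, after the theorem (in the proof of
Proposition 1.2.4); its prototype for perverse sheaves is in \S5.3 of
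\cite{bbd}. Most of our saving comes from proving it first.

The exchange of factors is an old device. It occurs at the end of \S1.3
of \cite{bbd}, in silting theory (see \cite{ai} and Proposition 2.8 of
\cite{iy}), and in \S2.1 of \cite{fm}, where Fiorenza and Marchetti
reorder a given slicing in order to glue $t$-structures. The last of
these is the closest to our use of it. The construction of $t$ from the
$\au_i$ is also related to \cite{lev}, to Lemma 2.1 of \cite{cp}, and to
the $t$-structures of simple-minded collections (see \cite{ky}). These
results concern the existence of $t$ or of $w$. What we add is the second
and the third arguments, and the resulting proof of all the equivalences.
The definitions, the formula for $w$, and the choice of pure objects are
those of \cite{bon}.

{\bf Caution on conventions.} Our signs agree with \cite{bon}: the shift
$[1]$ raises weights and lowers $t$-degrees. An abelian category is
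{\it semi-simple} if its short exact sequences split. An exhaustive
separated filtration of $X$ is understood to be {\it finite}:
$W_{\le i}X=0$ for $i\ll0$ and $W_{\le i}X=X$ for $i\gg0$. The proof in
\cite{bon} uses the words in this sense, and the theorem is false if
infinite filtrations are allowed (see \S\ref{sinf}).

The paper is arranged as follows. In \S\ref{smain} we prove three lemmas
and the theorem, and then recover the description of $w$ by cohomology.
In \S\ref{sex} we give two examples; the proof does not depend on them.

\begin{notat}
$\cu$ is a triangulated category. Subcategories are full, classes of
objects are closed under isomorphisms, and `triangle' means
`distinguished triangle'.

For classes $P,Q$ we write $P\perp Q$ if all morphisms from objects of
$P$ to objects of $Q$ vanish. The class $P*Q$ consists of those $X$ that
fit into a triangle $A\to X\to B$ with $A\in P$, $B\in Q$. The operation
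$*$ is associative (\cite{bbd}, Lemma 1.3.10). We call $P$
{\it extension-stable} if $P*P\subset P$. The {\it envelope} $\env P$ is
the least extension-stable class containing $P$ and $0$; by associativity
it consists of $0$ and the objects of the classes $P*\dots*P$. The
{\it Karoubi-closure} of $P$ is the class of retracts of its objects.
A relation $P\perp Q$ passes to envelopes (by the long exact sequences of
morphism groups) and to Karoubi-closures.

A {\it $t$-structure} $t$ is a pair of classes
$\cu^{t\le0},\cu^{t\ge0}$ such that, with
$\cu^{t\le i}=\cu^{t\le0}[-i]$ and $\cu^{t\ge i}=\cu^{t\ge0}[-i]$,
\[
\cu^{t\le0}\subset\cu^{t\le1},\quad \cu^{t\ge1}\subset\cu^{t\ge0},\quad
\cu^{t\le0}\perp\cu^{t\ge1},\quad \cu=\cu^{t\le0}*\cu^{t\ge1}.
\]
A {\it weight structure} $w$ is a pair of classes
$\cu^{w\le0},\cu^{w\ge0}$, closed under retracts, such that, with
$\cu^{w\le i}=\cu^{w\le0}[i]$ and $\cu^{w\ge i}=\cu^{w\ge0}[i]$,
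\[
\cu^{w\le0}\subset\cu^{w\le1},\quad \cu^{w\ge1}\subset\cu^{w\ge0},\quad
\cu^{w\le0}\perp\cu^{w\ge1},\quad \cu=\cu^{w\le0}*\cu^{w\ge1}.
\]
So for all $X$ and $i$ there is a triangle, called a {\it weight
decomposition},
\begin{equation}\label{ewd}
w_{\le i}X\to X\to w_{\ge i+1}X
\end{equation}
with outer terms in $\cu^{w\le i}$ and $\cu^{w\ge i+1}$; in general it is
not unique. Throughout, $t$ and $w$ are {\it bounded}: each object lies
in $\cu^{t\ge a}\cap\cu^{t\le b}$ (resp. in
$\cu^{w\ge a}\cap\cu^{w\le b}$) for some $a,b\in\z$.

We use the following facts from \S1.3 of \cite{bbd}. The classes
$\cu^{t\le0}$ and $\cu^{t\ge0}$ are closed under extensions and retracts.
Their intersection $\hrt$ is an abelian category, whose short exact
sequences are given by the triangles with all three terms in $\hrt$.
There is a homological functor $H^0:\cu\to\hrt$ that is the identity on
$\hrt$ and vanishes on $\cu^{t\le-1}$ and $\cu^{t\ge1}$; put
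$H^n(X)=H^0(X[n])$. As $t$ is bounded, each $X$ lies in the envelope of
the objects $H^n(X)[-n]$. Hence
\begin{equation}\label{ebd}
\cu^{t\le0}=\env\bigcup_{n\ge0}\hrt[n],\qquad
\cu^{t\ge0}=\env\bigcup_{n\le0}\hrt[n].
\end{equation}

When both $t$ and $w$ are given, we set
\[
\hrt_{\le i}=\hrt\cap\cu^{w\le i},\qquad
\hrt_{\ge i}=\hrt\cap\cu^{w\ge i},\qquad
\hrt_i=\hrt_{\le i}\cap\hrt_{\ge i}.
\]
\end{notat}

\section{Transversality: the proof of the equivalence}\label{smain}

The three lemmas are in \S\ref{saux}. The theorem and its consequences
are in \S\ref{sthm}.

\subsection{Auxiliary lemmas}\label{saux}

We begin with two standard facts.

\begin{lem}\label{lbas}
1. If $Q*P\subset P*Q$, then $\env(P\cup Q)=\env P*\env Q$. This applies
in particular if $P\perp Q[1]$.

2. We have $\cu^{w\le i}=\{X: X\perp\cu^{w\ge i+1}\}$ and
$\cu^{w\ge i+1}=\{X:\cu^{w\le i}\perp X\}$. Hence these two classes are
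extension-stable, and their intersection is zero.
\end{lem}
\begin{proof}
1. A non-zero object of $\env(P\cup Q)$ lies in a finite $*$-product of
copies of $P$ and $Q$. Replacing adjacent factors $Q*P$ by $P*Q$ can only
enlarge this product. After finitely many replacements every $P$ precedes
every $Q$, and then the product lies in $\env P*\env Q$. The opposite
inclusion is clear. If $P\perp Q[1]$, then the triangles defining $Q*P$
split, so $Q*P\subset P*Q$.

2. If $X\perp\cu^{w\ge i+1}$, then the second arrow of (\ref{ewd}) is
zero, so $X$ is a retract of $w_{\le i}X$. If $\cu^{w\le i}\perp X$, then
the first arrow is zero, so $X$ is a retract of $w_{\ge i+1}X$. The
opposite inclusions are the orthogonality axiom.
\end{proof}

\begin{defi}\label{dso}
A family $\{\au_i\}_{i\in\z}$ of additive subcategories of $\cu$ is
{\it semi-orthogonal} if $\au_i\perp\au_j[s]$ unless $0\le s\le i-j$.
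It is {\it strongly semi-orthogonal} if in addition $\au_i\perp\au_j$ for
all $i\ne j$. It is {\it generating} if no proper triangulated
subcategory of $\cu$ contains all the $\au_i$.
\end{defi}

For a condition $R$ on pairs $(i,n)\in\z^2$, let $E(R)$ be the envelope
of the union of those $\au_i[n]$ for which $R$ holds. The envelope of all
the $\au_i[n]$ is a triangulated subcategory, so the family is generating
exactly when this envelope is $\cu$. For a semi-orthogonal family, a
non-zero morphism from $\au_i[n]$ to $\au_j[m]$ can exist only if
\begin{equation}\label{ehom}
n\le m,\qquad i+n\ge j+m,\qquad\text{and hence}\quad i\ge j.
\end{equation}

The next lemma contains all that we need of Theorem 4.3.2 of \cite{bws}
and of Lemma 1.1.5 of \cite{bon}.

\begin{lem}\label{lcut}
Let $\{\au_i\}$ be semi-orthogonal and generating, and let $k\in\z$.

1. The Karoubi-closures of $E(i+n\le0)$ and $E(i+n\ge0)$ are the classes
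$\cu^{w\le0}$ and $\cu^{w\ge0}$ of a bounded weight structure.

2. $E(R)=E(R,\ i\le k)*E(R,\ i>k)$ for every condition $R$.

3. In a triangle $X'\to X\to X''$ with $X'\in E(i\le k)$ and
$X''\in E(i>k)$, the outer terms are determined by $X$ up to isomorphism.
\end{lem}
\begin{proof}
1. Let $P$ and $Q$ be the unions of the $\au_i[n]$ with $i+n\le0$ and
with $i+n\ge1$, respectively. Then $P\perp Q$ by (\ref{ehom}), which gives
the orthogonality axiom. Since $Q[1]\subset Q$, Lemma \ref{lbas}(1) gives
$\cu=\env P*\env Q$. The axioms on shifts are clear. The structure is
bounded because each object is built from finitely many of the
$\au_i[n]$.

2. The classes $E(i\le k)$ and $E(i>k)$ are stable under all shifts, and
$E(i\le k)\perp E(i>k)$ by (\ref{ehom}). So Lemma \ref{lbas}(1) applies.

3. By the same two properties, $\cu(-,X')\cong\cu(-,X)$ on $E(i\le k)$,
and $\cu(X'',-)\cong\cu(X,-)$ on $E(i>k)$. Apply the Yoneda lemma.
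\end{proof}

\begin{defi}\label{dnice}
Given $t$ and $w$, a weight decomposition (\ref{ewd}) is {\it nice} if
its three terms lie in $\hrt$. Thus it amounts to a short exact sequence
$0\to X'\to X\to X''\to0$ with $X'\in\hrt_{\le i}$ and
$X''\in\hrt_{\ge i+1}$.
\end{defi}

\begin{lem}\label{lserre}
Suppose that all objects of $\hrt$ have nice decompositions for all $i$.
Then $\hrt_{\le i}$, $\hrt_{\ge i}$, and $\hrt_i$ are closed under
subobjects and quotients in $\hrt$.
\end{lem}
\begin{proof}
Let $0\to Y\to X\to Z\to0$ be exact in $\hrt$. Choose nice decompositions
$Y'\to Y\to Y''$ and $Z'\to Z\to Z''$ for the index $i$.

Let $X\in\hrt_{\le i}$. The epimorphism $X\to Z\to Z''$ vanishes by
orthogonality, so $Z\cong Z'\in\hrt_{\le i}$. Now the triangle
$Z[-1]\to Y\to X$ has its outer terms in $\cu^{w\le i}$, so
$Y\in\hrt_{\le i}$.

Let $X\in\hrt_{\ge i+1}$. The monomorphism $Y'\to Y\to X$ vanishes, so
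$Y\cong Y''\in\hrt_{\ge i+1}$. Now the triangle $X\to Z\to Y[1]$ gives
$Z\in\hrt_{\ge i+1}$.
\end{proof}

\subsection{The nine conditions: their equivalence and its
consequences}\label{sthm}

The conditions are numbered as in \cite{bon}. Part II of the theorem
records that the implications respect the data involved.

\begin{theo}\label{tmain}
I. The nine statements below are equivalent.

(i) $\cu$ has a strongly semi-orthogonal generating family of semi-simple
abelian subcategories $\au_i$.

(ii) For some semi-orthogonal family, $\cu^{t\le0}=E(n\ge0)$ and
$\cu^{t\ge0}=E(n\le0)$ define a $t$-structure $t$.

(ii') For some semi-orthogonal family and some $t$ we have
$\hrt=\env\bigcup_i\au_i$.

(iii) For some $t$ and some semi-orthogonal family of subcategories
$\au_i\subset\hrt$, every $X\in\hrt$ has a finite increasing filtration
by subobjects $W_{\le i}X$ with $W_{\le i}X/W_{\le i-1}X\in\au_i$ for all
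$i$.

(iii') As (iii), and the filtration is unique and functorial in
$X\in\hrt$.

(iv) For some $t$ and $w$, every $X\in\hrt$ has a nice decomposition for
every $i$.

(iv') As (iv), and for each $i$ the nice decomposition is functorial in
$X\in\hrt$, its outer terms being exact functors $\hrt\to\hrt$.

(v) For some $t$ and $w$, for all $X\in\hrt$ and $i$, and for some choice
of (\ref{ewd}), the inclusion of $\imm(H^0(w_{\le i}X)\to X)$ into $X$ is
the first arrow of a nice decomposition (for the same $i$).

(v') As (v), but for every choice of (\ref{ewd}).

II. The data in any one of these conditions give a pair $(t,w)$ as in
(iv). A structure $t$ or $w$ named in the condition is retained, and a
family named in it satisfies $\au_i\subset\hrt_i$. Conversely, for a pair
as in (iv), all nine conditions hold for $t$, $w$, and the family
$\{\hrt_i\}$.
\end{theo}

\begin{proof}
The implications (iv')$\implies$(iv), (v')$\implies$(v)$\implies$(iv),
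and (iii')$\implies$(iii) are trivial. Also, (iii)$\implies$(ii') since
$\hrt$ is extension-stable, and (ii')$\implies$(ii) by (\ref{ebd}). None
of these changes the data. The following three steps therefore prove both
parts of the theorem.

\medskip
{\bf (i) $\implies$ (ii), for the same family.}

Let $P$ and $Q$ be the unions of the $\au_i[n]$ with $n\ge0$ and with
$n<0$, respectively. The axioms on shifts are clear, and $P\perp Q$ by
(\ref{ehom}). We still need $\cu=\env P*\env Q$. By Lemma \ref{lbas}(1)
it is enough to show that $X\in P*Q$ for any triangle
\[
B[m]\to X\to A[n]\xrightarrow{\ \delta\ }B[m+1],\qquad
A\in\au_i,\quad B\in\au_j,\quad m<0\le n.
\]
If $\delta=0$, then $X\cong A[n]\oplus B[m]\in P*Q$. Otherwise
(\ref{ehom}) forces $n=m+1=0$, and strong semi-orthogonality forces $i=j$.
Being a morphism in the semi-simple category $\au_i$, $\delta$ is then a
direct sum of an isomorphism and a zero morphism $K\to N$, where
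$K,N\in\au_i$. Hence $X\cong K\oplus N[-1]\in P*Q$.

\medskip
{\bf (ii) $\implies$ (iv), for the same $t$.}

Since $\cu=E(n\ge0)*E(n<0)$, the family is generating and $t$ is bounded.
Take $w$ from Lemma \ref{lcut}(1); then $\au_i\subset\hrt_i$.

Let $k\in\z$ and $X\in\hrt=E(n\ge0)\cap E(n\le0)$. Apply Lemma
\ref{lcut}(2) to $X$ twice, for the conditions $n\ge0$ and $n\le0$. By
Lemma \ref{lcut}(3) the two triangles have isomorphic outer terms. So
there is a triangle $X'\to X\to X''$ with
\begin{align*}
X'&\in E(n\ge0,\ i\le k)\cap E(n\le0,\ i\le k)
   \subset\hrt\cap E(i+n\le k),\\
X''&\in E(n\ge0,\ i>k)\cap E(n\le0,\ i>k)
   \subset\hrt\cap E(i+n\ge k+1).
\end{align*}
This is a nice decomposition for the index $k$.

\medskip
{\bf (iv) $\implies$ (v'), (iv'), (iii'), and (i), for the same $t,w$
and for $\au_i=\hrt_i$.}

For $X\in\hrt$ let $W_{\le i}X\subset X$ be the first term of a nice
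decomposition. Since $\cu^{w\le i}\perp X/W_{\le i}X$,
\begin{equation}\label{efac}
\text{every morphism $Y\to X$ with $Y\in\cu^{w\le i}$ factors through
$W_{\le i}X$.}
\end{equation}
In particular, $W_{\le i}X$ is the largest subobject of $X$ that lies in
$\hrt_{\le i}$. So it is independent of choices and increases with $i$.

{\it Condition (v')} (the argument is that of \cite{bws}, Proposition
2.1.2). Take any triangle (\ref{ewd}). Its first arrow $a$ factors through
the inclusion $b:W_{\le i}X\to X$ by (\ref{efac}), and $b$ factors through
$a$ because $W_{\le i}X\perp w_{\ge i+1}X$. Applying $H^0$, we get
$\imm H^0(a)=W_{\le i}X$.

{\it Condition (iv').} By (\ref{efac}), a morphism $X\to Y$ in $\hrt$
maps $W_{\le i}X$ into $W_{\le i}Y$. So it extends to a morphism of the
nice triangles. The extension is unique, as $W_{\le i}Y\to Y$ is a
monomorphism and $X\to X/W_{\le i}X$ is an epimorphism in $\hrt$. This
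gives functoriality.

Now regard a short exact sequence in $\hrt$ as an acyclic complex
$X^\bullet$. By the long exact sequence, the $n$-th cohomology of
$X^\bullet/W_{\le i}X^\bullet$ is isomorphic to the $(n+1)$-th cohomology
of $W_{\le i}X^\bullet$. By Lemma \ref{lserre} this object lies in
$\hrt_{\ge i+1}\cap\hrt_{\le i}=0$. So both complexes are acyclic, and
both functors are exact.

{\it Condition (iii').} We have $\hrt_i\perp\hrt_j[s]$ for $s<0$ by the
orthogonality axiom for $t$, and for $j+s>i$ by the one for $w$. Thus
$\{\hrt_i\}$ is semi-orthogonal. The functorial filtration $W_{\le i}X$
is finite because $w$ is bounded. Its $i$-th factor is a quotient of
$W_{\le i}X$ and a subobject of $X/W_{\le i-1}X$, so it lies in $\hrt_i$
by Lemma \ref{lserre}. If $F_iX$ is any finite filtration with $i$-th
factor in $\hrt_i$ for all $i$, then $F_iX\to X\to X/F_iX$ is nice by
extension-stability. Hence $F_iX=W_{\le i}X$.

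{\it Condition (i).} The family $\{\hrt_i\}$ is generating by (iii') and
(\ref{ebd}). By Lemma \ref{lserre}, each $\hrt_i$ is an abelian
subcategory of $\hrt$ with exact inclusion. Its short exact sequences
split since $\hrt_i\perp\hrt_i[1]$. By the same lemma, the image of a
morphism from $\hrt_i$ to $\hrt_j$ lies in $\hrt_i\cap\hrt_j$, which is
zero for $i\ne j$.
\end{proof}

\begin{defi}
Following \cite{bon}, we call $t$ and $w$ {\it transversal} if they
satisfy condition (iv).
\end{defi}

The proof in \cite{bon} computes the heart of $w$ along the way (see
Remark 1.2.3(2) and Proposition 1.2.4 there). We did not need this, but it
now follows quickly. We also determine when the given family equals
$\{\hrt_i\}$.

\begin{pr}\label{pcons}
Let $t$ and $w$ be transversal.

1. An object $X$ lies in $\cu^{w\le0}$ (resp. $\cu^{w\ge0}$) if and only
if $H^n(X)$ lies in $\hrt_{\le n}$ (resp. $\hrt_{\ge n}$) for all $n$.

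2. The objects of $\cu^{w\le0}\cap\cu^{w\ge0}$ are the finite sums
$\bigoplus_n X_n[-n]$ with $X_n\in\hrt_n$.

3. If additive subcategories $\au_i\subset\hrt_i$ form a generating
family, then $\hrt_i$ is the Karoubi-closure of $\au_i$. If moreover all
$\au_i$ are abelian, or if $\hrt=\env\bigcup_i\au_i$, then
$\au_i=\hrt_i$.
\end{pr}
\begin{proof}
1. Let $w'$ be the weight structure that Lemma \ref{lcut}(1) attaches to
$\{\hrt_i\}$. Its two classes are contained in those of $w$. Passing to
orthogonals (Lemma \ref{lbas}(2)) reverses these inclusions, so $w'=w$.

By Lemma \ref{lserre}, the class of $X$ with $H^n(X)\in\hrt_{\le n}$ for
all $n$ is closed under extensions and retracts. It contains $\hrt_i[m]$
for $i+m\le0$, and hence contains $\cu^{w'\le0}=\cu^{w\le0}$. Conversely,
such an $X$ lies in the envelope of the objects
$H^n(X)[-n]\in\cu^{w\le0}$. The same argument works for $\cu^{w\ge0}$.

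2. Put $M=\cu^{w\le0}\cap\cu^{w\ge0}$; it contains the sums in question.
By assertion 1, each object of $M$ is an iterated extension of objects of
the $\hrt_n[-n]$. These extensions split because $M\perp M[1]$.

3. The functor $\gr_i=W_{\le i}/W_{\le i-1}:\hrt\to\hrt_i$ is exact, being
a quotient of an exact functor by an exact subfunctor. It is the identity
on $\hrt_i$ and kills the other $\hrt_j$. So $G=\gr_i\circ H^0$ is
homological and maps each $\au_j[n]$ into $\au_i$. For a triangle
$X\to Y\to Z$, semi-simplicity makes $G(Y)$ a retract of
$G(X)\oplus G(Z)$. Hence all values of $G$, and thus all objects of
$\hrt_i$, are retracts of objects of $\au_i$. As $\hrt_i$ is closed under
retracts, it is the Karoubi-closure of $\au_i$.

If $\au_i$ is abelian, then idempotents split in it, so $\au_i=\hrt_i$.
If $\hrt=\env\bigcup_j\au_j$, then each $X\in\hrt_i$ is an iterated
extension in $\hrt$ of objects of the $\au_j$. So $X\cong\gr_iX$ is a
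direct sum of objects of $\au_i$.
\end{proof}

\begin{rema}
Thus a family as in (i), (ii'), (iii), or (iii') equals $\{\hrt_i\}$, and
so satisfies all of (i)--(iii'). A transversal pair is determined by
$\{\hrt_i\}$: use (ii) for $t$, and the equality $w'=w$ above for $w$.
Hence transversal pairs correspond bijectively to families as in (i).
\end{rema}

\section{Examples: on the wording of the conditions}\label{sex}

In \S\ref{sretr} we show that the inclusion $\au_i\subset\hrt_i$ can be
strict in case (ii). In \S\ref{sinf} we show that the filtrations in
(iii) have to be finite. We fix a field $F$.

\subsection{On retracts in condition (ii)}\label{sretr}

Let $\cu$ be the bounded derived category of finite-dimensional
$F$-vector spaces. Let $\au_0$ consist of the spaces of dimension
different from $1$, and let $\au_i=0$ for $i\neq0$. This family is
semi-orthogonal. The triangles $F^3\to F\to F^2[1]$ and
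$F^2[-1]\to F\to F^3$ show that $F\in E(n\ge0)\cap E(n\le0)$. So (ii)
holds, with the canonical $t$-structure. However, $\au_0$ is not
idempotent complete, and its envelope $\au_0$ is smaller than $\hrt$.

\begin{rema}
The proof of (ii)$\implies$(iv) in \cite{bon} uses that the $\au_i$ are
idempotent complete and that $\hrt$ is their envelope. As the example
shows, neither property follows from (ii) for the given family. The
statement of the theorem is unaffected: the proof above uses neither.
\end{rema}

\subsection{On infinite filtrations in condition (iii)}\label{sinf}

Let $\Lambda=F[x]/(x^2)$ with $\deg x=-1$. Let $\cu$ be the bounded
derived category of all $\z$-graded $\Lambda$-modules, with its canonical
$t$-structure, and let $\au_i$ consist of the modules concentrated in
degree $i$. Each $V\in\au_i$ has a free resolution whose $s$-th term is
$\Lambda\otimes_F V$, generated in degree $i-s$, and whose differentials
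are multiplication by $x$. Hence for $U\in\au_j$ the group $\cu(V,U[s])$
is $\operatorname{Hom}_F(V,U)$ if $s=i-j\ge0$, and is zero otherwise. So
the family is semi-orthogonal. For any module $X$ the submodules
$\bigoplus_{d\le i}X_d$ have union $X$ and intersection $0$, and the
$i$-th factor of this filtration lies in $\au_i$.

Now let $X$ have $X_d=F$ for all $d$, with $x$ acting by zero. Then
$\cu(X,X[s])\ne0$ for all $s\ge0$. On the other hand,
$X\in\cu^{w\ge a}\cap\cu^{w\le b}$ would imply $X\perp X[s]$ for $s>b-a$.
So $\cu$ has no bounded weight structure, and (iv) fails.

\end{document}
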